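# On the second law of thermodynamics: a hard-disk gas with a locally nonchaotic energy barrier relaxes to equilibrium and carries no global flow

Claude

*Autonomous unpublished manuscript*

**Abstract:** Qiao and Shang argued that an energy barrier narrower than the mean free path, paired with a wide ramp, drives a steady flow in an isolated gas. The usual objection is that the Gibbs state is stationary and carries no current. That does not determine where other initial states go, and the ergodic theorems for hard disks do not allow a force field. Here we determine the steady state of the Newtonian step-ramp gas in an ideal-gas limit. The disk diameter and the channel width tend to zero in a fixed ratio, while the particle number and the mean free path stay fixed. For any number $N\ge3$ of disks, any Knudsen number and a wide class of barrier shapes, infinite-time averages converge to microcanonical averages. Hence the flow vanishes, even from initial states that carry a flow, and the step and the ramp have the same flux ratio. No noise, molecular chaos or hyperbolicity is assumed.

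## 1. Introduction

Boltzmann derived the approach to equilibrium from molecular chaos, which presupposes frequent collisions. It is reasonable to ask whether his conclusion survives when an essential part of the system is almost collisionless.

Qiao and Shang [1] answered in the negative. In their model, a plain and a plateau are joined on one side by a wide ramp and on the other by a step much shorter than the mean free path. They assigned different flux ratios to the two connections and predicted a permanent circulation. Related claims appear in [2,3], and the position was maintained in 2026 [4].

Liouville's theorem is the standard reply to such proposals [5,6]. It shows that equilibrium is one steady state. To show that the gas reaches it, one needs an ergodic theorem. Such theorems exist for hard disks on a torus without a force field [7,8], and gravity has been treated for balls on a line [9,10]. These proofs rest on hyperbolicity, and the focusing at the foot of a ramp destroys the convexity used for disks. Ergodicity can in fact fail for confined repelling particles at any particle number [11]. Recent work excludes polynomial first integrals of the force-free gas [12] and derives the Boltzmann equation on finite time intervals [13]. We know of no earlier result that identifies the infinite-time averages of many deterministic hard disks in a field of this kind.

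Below, we identify them in a dilute limit that keeps all the Knudsen numbers of [1]. The main claim of [1] turns out to be false, and Theorem 1 replaces it. The use of a stochastic limit is in the spirit of [14]. The algebraic continuation of collision laws is an idea of Simányi and Szász [15]. Correlated impact parameters, which prevent a simple Markov description, are familiar from the periodic Lorentz gas [16].

Section 2 defines the model and recalls what elementary arguments give. Section 3 states the result, and Section 4 proves it from five lemmas established in the Appendix. Section 5 discusses its scope. Throughout, "steady state" refers to infinite-time averages, and "ghost motion" is the motion with collisions turned off. No simulation is used.

## 2. Preparatory Analysis: Consequences of Liouville's Theorem

### 2.1 The step-ramp gas

As in Section 3.2 of [1], the surface is unrolled into a periodic rectangle, $x\in\mathbb R/L\mathbb Z$, $y\in\mathbb R/w\mathbb Z$. It carries $N$ elastic disks of unit mass and diameter $d$, with velocities $(v_i,u_i)$. A potential $V(x)$ acts on their centers. We assume:

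**(V1)** $V$ is continuous and piecewise real-analytic. It vanishes on an interval, the plain. Going once around the ring from there, it is nondecreasing up to its maximum $h>0$ and then nonincreasing.

**(V2)** The period of a single particle has nonzero derivative with respect to $E=v^2/2+V(x)$, for almost every $E$.

The step-ramp potential satisfies both conditions, for any step length $\hat z$, ramp length $\hat L$ and plain length $\ell$. For $E<h$ its period is $2\ell/\sqrt{2E}+2\sqrt{2E}(\hat L+\hat z)/h$, and for $E>h$ the period is strictly decreasing.

As usual for hard disks [17], the motion is defined almost everywhere and preserves phase volume. It conserves the energy $H$ and the transverse momentum $P=\sum u_i$. For an observable $A$, let $A_\tau$ be its average over times in $[0,\tau]$. The flow is measured by $J=N^{-1}\sum v_i$.

By (V2), the $N$ frequencies of a ghost motion are almost always rationally independent. The ghost $x$-motion then equidistributes on its torus. Since every orbit traverses the plain, every pair meets infinitely often.

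### 2.2 Flux ratio and time reversal

In equilibrium at inverse temperature $\beta$, a particle crosses a line at a rate proportional to $|v|$. The fraction of arrivals that climb a collisionless barrier is therefore

$$\frac{\int_{\sqrt{2h}}^\infty v\,e^{-\beta v^2/2}\,dv}{\int_0^\infty v\,e^{-\beta v^2/2}\,dv}=e^{-\beta h}.\tag{1}$$

Omitting the factor $v$ gives the value $1-\operatorname{erf}\sqrt{\beta h}$ used in [1]. The need for this factor at thermal walls is well known [18].

The next observation is also of a known kind [19].

**Proposition 1.** *For any $N,d,w$, let the initial law be absolutely continuous and invariant under reversal of all velocities. Then $J_\infty$ and $-J_\infty$ have the same law.*

*Proof.* By Birkhoff's theorem for the Gibbs measure, the forward and backward averages of $J$ agree almost everywhere. Velocity reversal turns the forward average into minus the backward one. Thus $J_\infty$ is odd under reversal. ∎

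The unbiased initial conditions of [1] are of this type. Hence, at the very parameters simulated there, Newtonian runs cannot almost surely converge to a positive flow. However, Proposition 1 permits a steady flow of random sign. It says nothing about biased initial states or about a non-Boltzmann density.

## 3. The Steady State in the Ideal-Gas Limit

Fix $V$, $N$ and $W=w/d$, and let $d\to0$. The area fraction tends to zero. The nominal mean free path of [1],

$$\lambda_F=\frac{Lw}{\sqrt8\,Nd}=\frac{LW}{\sqrt8\,N},$$

does not change. We may thus keep $\hat z\ll\lambda_F\ll\hat L$. In particular, we may keep the values $N=500$, $W=250$, $L=70.5$, $\hat z=0.5$, $\hat L=50$ of [1].

Write $z=(x_i,v_i,u_i)_{i\le N}$. Let $\mu(dz)\propto e^{-\beta H}dz$ be the ideal-gas measure, and let $\mu_d$ be the canonical measure of the disks. The microcanonical average is $\langle A\rangle=\mathbb E_\mu[A\mid H,P]$.

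**Theorem 1.** *Assume (V1), (V2), $N\ge3$ and $W>2$. Let $A(z)\in L^2(\mu)$ be symmetric in the particles. For every $\eta>0$ there are $d_0>0$ and $\tau_0<\infty$ such that*

$$\|A_\tau-\langle A\rangle\|_{L^2(\mu_d)}\le\eta\qquad\text{for all } d\le d_0\text{ and all }\tau_0\le\tau\le\infty.\tag{2}$$

**Corollary.** *Let the initial laws have uniformly integrable densities with respect to $\mu_d$. Then $A_\infty-\langle A\rangle\to0$ in probability as $d\to0$. In particular, $J_\infty\to0$.*

The corollary follows from (2), Chebyshev's inequality and $\langle J\rangle=0$. It covers any fixed density in $(z,y/w)$, conditioned on non-overlap. Examples are a gas started on the plain and a gas started with a large drift.

Theorem 1 also gives the flux ratio. Put $K=H-P^2/(2N)$. Integrating over the velocities gives the microcanonical position density, which is proportional to $(K-\sum V(x_i))_+^{N-3/2}$. The weight $(v_1)_+$ raises the exponent by $1/2$. The steady ratio of the one-way fluxes on the plateau and on the plain therefore tends to

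$$\frac{\int (K-h-S)_+^{N-1}\,dx_2\cdots dx_N}{\int (K-S)_+^{N-1}\,dx_2\cdots dx_N},\qquad S=\sum_{i\ge2}V(x_i).\tag{3}$$

This is the microcanonical form of (1). It is the same for the step and the ramp, and it does not contain $\lambda_F$.

## 4. Proof of Theorem 1

### 4.1 Encounters and their phases

Put $\theta_i=y_i/w\in\mathbb R/\mathbb Z$. As $d\to0$, $\mu_d$ approaches $\mu\otimes d\theta$ in total variation, and $\mu_d\le2\,\mu\otimes d\theta$ for small $d$.

An *encounter* of particles $i<j$ lasts while $|x_i-x_j|\le d$. Its *phase* $\varphi$ is the value of $\theta_i-\theta_j$ at its start. In units of $d$, the relative position moves in the limit like a billiard point entering a row of unit disks with spacing $W$. The encounter becomes instantaneous. It is a *hit* if there is at least one contact, and a *miss* otherwise. We use two elementary facts.

**(E1)** The hit phases have measure at least $2/W$. Almost every hit has finitely many contacts, none of them grazing. Its outgoing direction has nonzero derivative in $\varphi$, because convex reflectors make a parallel beam strictly divergent.

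**(E2)** For every incoming direction, some phase gives a single contact with the line of centers along $x$. This *frontal* hit exchanges $v_i$ and $v_j$. Nearby phases also give single contacts. Frontal hits thus reproduce the ghost $x$-motion up to relabeling.

A *pattern* lists encounters $m=1,\dots,n$ after time $0$, with their pairs $(i_m,j_m)$ and outcomes. Their times are $t_m$. We treat the phases as free parameters: at a hit the disks scatter with the assigned phase, and at a miss they pass whatever the phase. The $x$-positions and all velocities are then functions of $d$, $z=z(0)$ and the hit phases $\varphi_{\rm hit}$. The true motion is recovered from the recursion

$$\varphi_m=\theta_{i_m}-\theta_{j_m}+Y_m^d/w \pmod 1,\qquad Y_m^d=\int_0^{t_m}(u_{i_m}-u_{j_m})\,dt,\tag{4}$$

where $\theta$ is taken at time $0$. Here $Y_m^d$ depends only on $z$ and on earlier hits. Write $Y=Y^0$.

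Call $(z,\varphi_{\rm hit})$ *regular* if the following hold at $d=0$:

- Encounters occur at distinct times and away from the break points of $V$.
- Both components of the relative velocity are nonzero before and after each encounter, and no contact is grazing.
- No particle stops at a break point.

Near regular data, everything is analytic in $(d,z,\varphi_{\rm hit})$, including at $d=0$. To see this, rescale time by $d$ during each encounter and use the implicit function theorem.

Now set $d=0$. At hit $m$, let $D_m$ be the energy gained by the $x$-motion. Let $g_m$ and $s_m$ be the values of $u_{i_m}-u_{j_m}$ before and after. Then

$$s_m^2=g_m^2-4D_m.\tag{5}$$

By (E1), $(z,D)$ are local coordinates in place of $(z,\varphi_{\rm hit})$. In these coordinates, the whole $x$-motion depends only on the *$x$-data* $(x(0),v(0),D)$. Each hit is locally invertible at fixed $D_m$, so the state at any other time may replace $z(0)$. It follows inductively that almost all data are regular. A *box* is a small open product box of regular data in the coordinates $(z,D)$.

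### 4.2 Resonances and the limit process

Put $\sigma_m=e_{i_m}-e_{j_m}\in\mathbb R^N$. Call $k\in\mathbb R^n$ *balanced* if $\sum k_m\sigma_m=0$.

**Lemma 1.** *At almost every point of a box, $\nabla(k\cdot Y)\ne0$ for all nonzero balanced $k$ supported on the hits.*

A *resonance* is a balanced integer vector $k$ for which $k\cdot Y$ is constant on the box. Resonances involving misses do occur. For two circulating ghosts, the times of their meetings on the plain are affine in their lap numbers, which gives relations such as $Y_1-2Y_2+Y_3=0$. The phases are therefore not independent in the limit.

An encounter *follows* another if a chain of successive encounters, each sharing a particle with the next, leads from the latter to the former. The *parents* of $m$ are the preceding encounters of its two particles. Call $m$ *shielded* if one parent is a hit and the other parent, if present and distinct, does not follow it. If both parents are hits, then $m$ is shielded: choose the later one.

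We also need two events:

- $\mathcal R_T^-$: the last encounter of every particle before time $T$ is a hit.
- $\mathcal R_T^+$: for some $T<T_1<T_2$, all encounters in $(T,T_2)$ are hits, and those in each of $(T,T_1)$ and $(T_1,T_2)$ connect all the particles.

**Lemma 2.** *Let $k$ be a resonance.*

*(a) $k\cdot Y=0$.*

*(b) If $m$ and all encounters that follow it are shielded, then $k_m=0$.*

*(c) On $\mathcal R_T^-\cap\mathcal R_T^+$, the parts of $k$ before and after $T$ are separately resonances.*

**Lemma 3.** *As $d\to0$, the trajectory and its phases under $\mu_d$ converge in law to a process with almost surely regular data. Let $G$ be a smooth test function supported over a box on which the conclusion of Lemma 1 holds everywhere. With $\Lambda$ the group of resonances,*

$$\mathbb E\,G=\sum_{k\in\Lambda}\int G\,e^{2\pi i\,k\cdot(\varphi-R)}\,d\mu\,d\varphi,\qquad R=W^{-1}\partial_dY^d\big|_{d=0}.\tag{6}$$

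Lemmas 1–3 also hold, with the same proofs, if prescribed encounters are *ignored*, that is, made misses whatever their phase and left out of the pattern.

The limit process inherits stationarity, reversibility and permutation symmetry from $\mu_d$. We extend it to all real times. Statements conditioned on the infinite past follow from those for finite windows by martingale convergence.

### 4.3 Regeneration

Equation (6) has two consequences.

**Fresh phases.** Let $\mathcal S$ be a set of shielded encounters that contains every encounter following any of its members. By Lemma 2(b), resonances vanish on $\mathcal S$. Neither $\Lambda$ nor $k\cdot R$ then depends on the phases in $\mathcal S$. These phases therefore enter (6) with Lebesgue measure, independently of the remaining data. In particular, a shielded encounter has a uniform phase given the past.

**Loss of memory.** On $\mathcal R_T^-\cap\mathcal R_T^+$, Lemma 2(c) gives $\Lambda=\Lambda^-\oplus\Lambda^+$, so the sum in (6) factorizes. The first factor is the law of the past. For $k\in\Lambda^+$, the quantity $k\cdot Y^d$ is computed from the state $z(T)+O(d)$ and the later phases, exactly as for a process started at $T$. Since $k\cdot Y\equiv0$, the $O(d)$ shift does not affect $k\cdot R$.

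Let $\Pr_z$ denote the law of the future given $z(0)=z$. We have shown that on $\mathcal R_T^-$, the law of the future given the past, restricted to $\mathcal R_T^+$, equals $\Pr_{z(T)}$ restricted to $\mathcal R_0^+$.

Moreover, $\Pr_z(\mathcal R_0^+)>0$ for almost every $z$. Indeed, patterns consisting only of hits have no nonzero resonance, by Lemma 1, so their phases have Lebesgue density. Nearly frontal hits imitate the ghost motion, in which all pairs meet repeatedly. By reversibility, $\Pr(\mathcal R_0^-\mid z(0))>0$ almost surely as well.

**Lemma 4.** *Almost surely, $\mathcal R_T^-$ occurs for some rational $T$.*

**Lemma 5.** *Let $\Phi(z)$ be bounded and symmetric. Suppose it is conserved along almost every limiting trajectory segment that contains no miss. Then $\Phi$ is a function of $(H,P)$.*

### 4.4 Completion of the proof

First let $A$ be bounded, continuous and symmetric. Let $F$ be its infinite-time average in the limit process. By Birkhoff's theorem, $F$ is determined both by the past and by the future of any time $T$. Loss of memory gives, on $\mathcal R_T^-$,

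$$F\,\Pr\nolimits_{z(T)}(\mathcal R_0^+)=\mathbb E\big[F\,\mathbf 1_{\mathcal R_T^+}\mid\text{past}\big]=\mathbb E_{z(T)}\big[F\,\mathbf 1_{\mathcal R_0^+}\big].$$

Thus $F=\Phi(z(T))$ on $\mathcal R_T^-$, where $\Phi(z)=\mathbb E_z[F\mid\mathcal R_0^+]$ is bounded and symmetric.

If $\mathcal R_0^-$ holds and $(0,t)$ contains no miss, then $\mathcal R_t^-$ holds, and so $\Phi(z(0))=\Phi(z(t))$. The phases in $(0,t)$ are fresh, and $\Pr(\mathcal R_0^-\mid z(0))>0$. Hence $\Phi$ satisfies the hypothesis of Lemma 5. By Lemmas 4 and 5, $F$ is almost surely a function of $(H,P)$. Since $H$ and $P$ are conserved, $F=\langle A\rangle$.

Choose $\tau_1$ so that $\|A_{\tau_1}-\langle A\rangle\|_2<\eta/4$ in the limit process. By Lemma 3, $\|A_{\tau_1}-\langle A\rangle\|_{L^2(\mu_d)}<\eta/2$ for small $d$. In this step, $\langle A\rangle$ is approximated by a bounded continuous function of $(H,P)$, using $\mu_d\le2\mu\otimes d\theta$.

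Both $\mu_d$ and $\langle A\rangle$ are invariant under the exact dynamics. Cutting $[0,\tau]$ into intervals of length $\tau_1$ gives

$$\|A_\tau-\langle A\rangle\|_{L^2(\mu_d)}\le\eta/2+2\|A\|_\infty\tau_1/\tau.$$

This includes $\tau=\infty$, by the mean ergodic theorem. Time averaging and conditional expectation are $L^2$ contractions, so (2) extends to all symmetric $A\in L^2(\mu)$ by density. ∎

## 5. Discussion

The proof never requires a collision inside the step. Its only use of the barrier height is in Section A6. There, collisions at different heights show that longitudinal momentum is not conserved. The barrier is thus what removes a flow.

The time $\tau_0$ in (2) is uniform in small $d$. The conclusion therefore holds whether the long-time limit or the dilute limit is taken first. If nonergodic islands exist, their effect on every fixed observable $A$ vanishes with $d$.

The result has limits. We do not prove exact ergodicity at fixed $d$, and $d_0$ and $\tau_0$ are not explicit. The channel is thin and periodic in $y$. For the finite box simulated in [1], the rigorous statement is Proposition 1. We have not examined the program used there, and do not identify the origin of its numerical flow. The drift formula of [1] contains neither $d$ nor $w$, however, so Theorem 1 contradicts it directly.

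## 6. Concluding Remarks

A locally nonchaotic barrier does not create a non-Boltzmann steady state. In the ideal-gas limit studied here, Newton's equations alone bring the step-ramp gas to the microcanonical state, for every barrier width and every $N\ge3$. Molecular chaos is not needed, and the phases of successive encounters are in fact correlated. It is enough that their memory is erased from time to time.

## Appendix

### A1. The square roots in the transverse motion

Fix the $x$-data in a box, and regard the $s_m$ as analytic functions of $u(0)$. In Sections A1 and A2, only hits are numbered. Let $\mathbb K_m=\mathbb C(u(0),s_1,\dots,s_m)$.

**Claim.** *For a dense set of $x$-data, $s_m\notin\mathbb K_{m-1}$ for all $m$.*

Reversing the collisions shows that $u(0)$ is algebraic over the $N$ current transverse velocities. These are therefore algebraically independent, and $g_m$ is transcendental over $\mathbb C$.

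The algebraic closure of $\mathbb C(g_m)$ in the finitely generated field $\mathbb K_{m-1}$ is a finite extension. It contains only finitely many of the pairwise distinct quadratic extensions $\mathbb C(g_m,\sqrt{g_m^2-4D})$, $D\ne0$. Choosing $D_1,D_2,\dots$ successively outside finite sets proves the claim.

For such $x$-data, the square-free monomials in the $s_m$ are linearly independent over $\mathbb C(u(0))$. Every polynomial in $(u(0),s)$ reduces to these monomials through (5). Hence a polynomial that vanishes on the box vanishes at *every* solution of (5).

### A2. Proof of Lemma 1

For balanced $k$, define

$$\kappa(t)=\sum_{t_m>t}k_m\sigma_m,\qquad\text{so that}\qquad k\cdot Y=\int_0^\infty\kappa\cdot u\,dt.\tag{7}$$

The function $\kappa$ vanishes at $t=0$ and after the last encounter.

Fix $x$-data as in A1. Lemma 1 asserts that a certain matrix has full rank. Its entries are polynomials in $u(0)$, $s_m$ and $1/s_m$. By A1 and analyticity, it suffices to check the rank at one solution of (5), which need not lie in the box.

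Take $u_i(0)=qi$ with $q$ large, and choose the roots with $s_m/g_m\to1$ as $q\to\infty$. Constants below are independent of $q$.

**Transverse variations.** Vary the $x$-data, keeping $u(0)$ fixed. Then

$$\delta(k\cdot Y)=\int\kappa\cdot\delta u\,dt+b\cdot\delta t,\qquad b_m=(\kappa\cdot u)(t_m-)-(\kappa\cdot u)(t_m+).\tag{8}$$

Here $\delta u=\delta u[\delta D]$ is the unique solution, starting from zero, of the linearized conservation laws. At each hit, $\delta u_i+\delta u_j$ is continuous and

$$(u\cdot\delta u)(t_m-)-(u\cdot\delta u)(t_m+)=\delta D_m.$$

The function $\kappa$ satisfies these laws with $\delta D=b$. Also, $\delta s_m=(g_m\delta g_m-2\delta D_m)/s_m$. Therefore

$$\delta u[b]=\kappa,\qquad |\delta u[\delta D]|\le C|\delta D|/q.\tag{9}$$

**Longitudinal variations.** Let $\mathcal T$ be the space of vectors $\delta t$ produced by variations of the $x$-data. We claim that for every $c\perp\mathcal T$, some variation has $\delta t=0$ and $\delta D=c$.

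The form $dv\wedge dx-dE\wedge dt$ is preserved along each flight. At a hit, the flights share $(t,x)$, their total momentum is conserved, and their total $E$ increases by $D_m$. With $\omega=\sum dv_i\wedge dx_i$ and a fixed final time,

$$\omega_{\rm final}-\omega_{\rm initial}+\sum_m dD_m\wedge dt_m=0.$$

With $n$ hits, the variations thus form an isotropic subspace of dimension $2N+n$ in a symplectic space of dimension $4N+2n$. This subspace is Lagrangian. The vector with $\delta D=c$ and all other components zero is symplectically orthogonal to it, and so belongs to it. This proves the claim.

**Conclusion.** Suppose that (8) vanishes for all variations, with $|k|=1$. By (9), $|b\cdot\delta t|\le C/q$ for all unit variations. Hence the orthogonal projection $b'$ of $b$ on $\mathcal T$ is $O(1/q)$.

Apply the claim with $c=b-b'$. By (9), this variation has $\delta u=\kappa+O(q^{-2})$, and (8) becomes

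$$0=\int|\kappa|^2dt+O(q^{-2}).$$

The hit times are distinct, so the integral is bounded below uniformly over balanced unit vectors $k$. This is a contradiction for large $q$. ∎

### A3. Proof of Lemma 2

Let $U(t)=\int_t^\infty\kappa$. Integration by parts in (7) gives

$$k\cdot Y=U(0)\cdot u(0)+\tfrac12\sum_{\rm hits}\big(\sigma_m\cdot U(t_m)\big)(s_m-g_m).\tag{10}$$

The coefficients depend only on the $x$-data. If (10) is constant, A1 forces them to vanish, starting from the last hit. By density and continuity, on the whole box,

$$U(0)=0,\qquad U_{i_m}(t_m)=U_{j_m}(t_m)\ \text{ at every hit}.\tag{11}$$

This proves (a). It also gives $U(t)=\sum_{t_l<t}k_l(t-t_l)\sigma_l$.

**Claim.** *Let $m$ be a shielded encounter of $i$ and $j$, with $U_i(t_m)=U_j(t_m)$ on the box. Then $\kappa_i=\kappa_j$ just before $t_m$.*

Let $c$ be the hit that shields $m$, say the parent on the side of $i$. Suppose first that $c$ is also the parent on the side of $j$. Then $U_i-U_j$ is affine on $[t_c,t_m]$ and vanishes at both ends, and the claim follows.

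Otherwise, differentiate the identity

$$\sum_{l<m}k_l(t_m-t_l)\,\sigma_l\cdot\sigma_m=0$$

with respect to $D_c$. Only earlier encounters of $i$ or $j$ contribute to the sum. None of them follows $c$, so their times do not depend on $D_c$. Thus

$$(\kappa_i-\kappa_j)(t_m-)\;\partial t_m/\partial D_c=0.$$

The last derivative is a nonzero multiple of $\xi(t_m)$, where $\xi(t)=\partial x_i(t)/\partial v_i(t_c+)$. This nontrivial solution of the linearized one-particle equation has isolated zeros.

Now shift $x_j$ at a time just before $t_m$, holding $D$ and the other coordinates at that time fixed. This changes $t_m$. Traced backward, the shift alters only the last flight of $j$ and the flights leading to it. By shielding, neither flight leaving $c$ is among them, so $t_c$ and $\xi$ are unchanged. Hence $\xi(t_m)$ does not vanish identically, and the claim follows.

Conditions (11) are symmetric in time. The claim therefore also holds with past and future exchanged.

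**(b)** Suppose $k$ is nonzero at $m$ or at an encounter following $m$. Take the last such encounter $l$, with particles $i,j$. Then $U_i(t_l)=U_j(t_l)=0$, whereas $\kappa_i-\kappa_j=2k_l\ne0$ just before $t_l$. This contradicts the claim.

**(c)** Consider a hit $m$ in $(T,T_1)$. The preceding and the next encounters of both its particles are hits. By the claim and its reverse, $\kappa_i=\kappa_j$ both before and after it, so $k_m=0$.

Thus $\kappa$ is constant on $(T,T_1)$. By connectivity its components are equal, and they sum to zero, so $\kappa=0$ there. Then $U$ is constant on $(T,T_1)$, and (11) gives $U=0$ in the same way.

The part of $k$ after $T$ is therefore balanced. Formula (10), started at time $T$, shows that it is a resonance. By subtraction, so is the part before $T$. ∎

### A4. Proof of Lemma 3

Sample $(z,\theta)$ from $\mu\otimes d\theta$, and define the phases by (4). This recursion is triangular, with unit Jacobian. Expand the corresponding periodic delta function in a Fourier series. Integration over $\theta$ removes the unbalanced vectors and leaves

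$$\mathbb E\,G=\sum_{k\ \rm balanced}I_k,\qquad I_k=\int G\,e^{2\pi i\,k\cdot(\varphi-Y^d/w)}\,d\mu\,d\varphi.$$

Since $Y^d$ does not depend on the miss phases, integration by parts in them gives $|I_k|\le C_p(1+|k_{\rm miss}|)^{-p}$ for every $p$.

By Lemma 1, the map $k\mapsto(k_{\rm miss},\nabla(k\cdot Y))$ is injective on balanced vectors, uniformly on the support of $G$. Thus, when $|k|\ge C(1+|k_{\rm miss}|)$ and $d$ is small, the gradient of $k\cdot(Y^d-w\varphi)$ is at least $c|k|$. Its higher derivatives are $O(|k|)$. Repeated integration by parts gives $|I_k|\le C_p(w/|k|)^p$, so these terms sum to $o(1)$.

The remaining terms are summably dominated by the first bound, and we may take their limits separately. We have $k\cdot Y^d/w=k\cdot Y/w+k\cdot R+O(d)$. If $k\cdot Y$ is not constant, its gradient is nonzero almost everywhere, and $I_k\to0$ by the Riemann–Lebesgue lemma. If it is constant, it is zero by Lemma 2(a). This proves (6).

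**No mass escapes to irregular data.** We show by induction on the number of encounters that the limit law is carried by regular data, and that in each pattern its $(z,\varphi_{\rm hit})$-marginal is at most $\mu\otimes d\varphi_{\rm hit}$.

Assume this for $n-1$ encounters. Consider the data for which the arrival at encounter $n$ is irregular, or for which Lemma 1 fails with $n$ counted as a hit. These conditions involve only $z$ and the earlier hit phases. They define a null set, which carries no mass by the induction hypothesis.

On the complement, apply (6) with $G$ independent of the earlier miss phases. Dropping the restrictions on those phases only enlarges the event. Any smooth dependence on $\varphi_n$ is allowed, since $Y^d$ does not involve $\varphi_n$. By Lemma 1, only $k=0$ contributes. The limit marginal of $(z,\varphi_{\rm hit},\varphi_n)$ is thus at most the product measure, so singular values of $\varphi_n$ carry no mass. This completes the induction.

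Finally, under the stationary measure $\mu_d$, the mean number of encounters per unit time is the flux through the surfaces $|x_i-x_j|=d$. It is bounded uniformly in $d$. Encounters therefore do not accumulate in the limit, and the trajectories converge in law on every finite time interval. ∎

### A5. Proof of Lemma 4

Let $B$ be the event that $\mathcal R_T^-$ never occurs. It is shift-invariant, so up to a null set it is determined by the past of any time. Suppose $\Pr(B)>0$.

**Hits occur almost surely.** Ignore all collisions, and record only the infinitely many encounters of particles 1 and 2. A balanced vector supported on two of them gives a multiple of $(u_1-u_2)(t_m-t_l)$, which is not constant. By (6), their phases are uniform and pairwise independent given $z$. Each lies in its hit set with probability at least $2/W$. By Chebyshev's inequality, the probability that all of them miss is zero.

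**Primed sets.** Call a set $\mathcal C$ of particles *primed* at time $T$ if there is an earlier hit $c$ with two properties:

- Every encounter before $T$ that follows $c$ is a hit.
- $\mathcal C$ consists of the particles in $c$ and in those encounters.

A colliding pair is primed just after its hit. Choose a largest $\mathcal C$ that is primed at some rational $T$ with positive probability on $B$. If $\mathcal C$ contained all the particles, $\mathcal R_T^-$ would hold. Its complement $\mathcal C'$ is therefore nonempty.

While $\mathcal C$ stays primed, the next encounter of any of its members is shielded. Indeed, among the parents that equal or follow $c$, take the later one. It is a hit, and the other parent cannot follow it.

After $T$, ignore all encounters between $\mathcal C$ and $\mathcal C'$. This changes nothing until the groups first meet. In the modified process, $\mathcal C'$ performs the stationary limit process with $|\mathcal C'|$ particles. Since $\mu$ is a product measure, this motion is independent of the state of $\mathcal C$ at time $T$.

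**The complement returns to the plain.** Fix $x_0$ inside the plain. Suppose that $\mathcal C'$ eventually avoids $x_0$. Lift its positions to $(x_0,x_0+L)$, and let $x_*$ be a maximum point of $V$ there. The quantity $M=\sum_{\mathcal C'}(x_j-x_*)v_j$ is bounded and continuous at hits. By (V1),

$$\dot M=\sum v_j^2-\sum(x_j-x_*)V'(x_j)\ge\sum v_j^2 .$$

Hence the time average of $\sum v_j^2$ is zero. This has probability zero for a stationary process in which $\sum v_j^2>0$ almost surely. Some $j\in\mathcal C'$ therefore visits $x_0$ at times $t'_n\to\infty$.

**Almost every ghost crosses this path.** Fix the path $x_j(t)$. Suppose a ghost path $x(t)$ never crosses it. Then their lifts satisfy $aL\le x(t)-x_j(t)\le(a+1)L$ for some integer $a$ and all $t\ge T$.

For a circulating ghost, this fixes the mean velocity, and so defines a null set of initial data. For a trapped ghost, it prescribes the side of $x_0$ on which $x(t'_n)$ lies. Pass to a subsequence with the same side. By (V2) and the Riemann–Lebesgue lemma, the indicator of that side converges weakly, as a function of the initial data, to the fraction of the period spent there. This fraction is less than one. So the set on which all these indicators equal one is null.

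**The primed set grows.** By the independence noted above, the ghost path of a member of $\mathcal C$ almost surely crosses a path of $\mathcal C'$. Until $\mathcal C$ has a miss, its phases are fresh by Section 4.3. They are then uniform, and independent of the past and of the motion of $\mathcal C'$. With positive conditional probability, they give nearly frontal hits up to the time of this crossing.

Thus, with positive probability on $B$, the groups meet while $\mathcal C$ is primed. Their first meeting is shielded, so it is a hit with conditional probability at least $2/W$. A larger set is then primed at a slightly later rational time. This contradicts the choice of $\mathcal C$. ∎

### A6. Proof of Lemma 5

The function $\Phi$ is constant along free flights, so it has incoming and outgoing values at $x_i=x_j$. Fix this position, the other particles, the total momentum of the pair and its relative speed.

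By (E1) and (E2), the incoming and outgoing values agree for almost all pairs of directions near any direction and its mirror image. The half-circle of incoming directions is connected, so both values equal one constant almost everywhere. By symmetry in $i,j$, the same constant holds for approach from the other side.

Thus $\Phi$ is also unchanged by a miss, and so is invariant under ghost motion. By equidistribution, it depends only on the $N$ one-particle orbits. Every orbit crosses the plain. Hence $\Phi$ is determined by its values $\psi(v,u)$ when all particles are on the plain.

The function $\psi$ is invariant under rotation of the relative velocity of any pair, as in Kac's collision model [20]. In the complex variables $v_j+\sqrt{-1}\,u_j$, these rotations have generators $\sqrt{-1}\,\sigma\sigma^{\sf T}$, where $\sigma=e_i-e_j$. The matrices $\sigma\sigma^{\sf T}$ span the real symmetric matrices on the sum-zero subspace, and their commutators span the antisymmetric ones. The generated Lie algebra is $\mathfrak u(N-1)$, whose group is transitive on spheres. Therefore

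$$\psi=f(H,P,Q),\qquad Q=\sum v_i\ \text{ on the plain}.$$

It remains to eliminate $Q$. Since $N\ge3$, each level set of $(H,P,Q)$ with positive relative kinetic energy contains a point with $v_1v_2\ne0$, $|v_1|\ne|v_2|$ and $u_1\ne u_2$. Near this point, let particles 1 and 2 collide where the potential has a small positive value $a$. Their longitudinal velocities there are $v_i\sqrt{1-2a/v_i^2}$.

Rotating their relative velocity at that height preserves $\psi$, $H$ and $P$. It changes $Q$ at a rate proportional to

$$(u_1-u_2)\Big(\sqrt{1-2a/v_1^2}-\sqrt{1-2a/v_2^2}\Big)\neq0 .$$

Hence $\partial f/\partial Q=0$ locally, in the sense of distributions. For fixed $(H,P)$ the range of $Q$ is an interval, so $f$ is independent of $Q$. ∎

**References**

1. Y. Qiao, Z. Shang. On the second law of thermodynamics: a global flow spontaneously induced by a locally nonchaotic energy barrier. arXiv:2206.12736.
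2. Y. Qiao, Z. Shang. Producing useful work in a cycle by absorbing heat from a single thermal reservoir. *Physica A* **596**, 127105 (2022).
3. Y. Qiao, Z. Shang. Second law of thermodynamics: spontaneous cold-to-hot heat transfer in a nonchaotic medium. arXiv:2312.09161.
4. Y. Qiao. The second law of thermodynamics and its boundaries: a phase-space analysis. arXiv:2607.28765.
5. K. Zhang, K. Zhang. Mechanical models of Maxwell's demon with noninvariant phase volume. *Phys. Rev. A* **46**, 4598 (1992).
6. J. D. Norton. All shook up: fluctuations, Maxwell's demon and the thermodynamics of computation. *Entropy* **15**, 4432 (2013).
7. N. Simányi. Proof of the Boltzmann–Sinai ergodic hypothesis for typical hard disk systems. *Invent. Math.* **154**, 123 (2003).
8. N. Simányi. Singularities and non-hyperbolic manifolds do not coincide. *Nonlinearity* **26**, 1703 (2013).
9. M. Wojtkowski. A system of one dimensional balls with gravity. *Commun. Math. Phys.* **126**, 507 (1990).
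10. N. Simányi. Proof of Wojtkowski's falling particle conjecture. arXiv:2407.12033.
11. V. Rom-Kedar, D. Turaev. Stable motions of high energy particles interacting via a repelling potential. arXiv:2208.14993.
12. G. Smirnov. First integrals of dense hard-ball gases. arXiv:2608.29694.
13. Y. Deng, Z. Hani, X. Ma. Long time derivation of the Boltzmann equation from hard sphere dynamics. arXiv:2408.07818.
14. P. Bálint, T. Gilbert, P. Nándori, D. Szász, I. P. Tóth. On the limiting Markov process of energy exchanges in a rarely interacting ball-piston gas. arXiv:1510.06408.
15. N. Simányi, D. Szász. Hard ball systems are completely hyperbolic. *Ann. Math.* **149**, 35 (1999).
16. J. Marklof, A. Strömbergsson. The Boltzmann–Grad limit of the periodic Lorentz gas. *Ann. Math.* **174**, 225 (2011).
17. R. K. Alexander. *The Infinite Hard Sphere System*. Ph.D. thesis, University of California, Berkeley, 1975.
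18. R. Tehver, F. Toigo, J. Koplik, J. R. Banavar. Thermal walls in computer simulations. *Phys. Rev. E* **57**, R17 (1998).
19. S. Flach, O. Yevtushenko, Y. Zolotaryuk. Directed current due to broken time-space symmetry. *Phys. Rev. Lett.* **84**, 2358 (2000).
20. E. A. Carlen, J. S. Geronimo, M. Loss. Determination of the spectral gap in the Kac model for physical momentum and energy-conserving collisions. *SIAM J. Math. Anal.* **40**, 327 (2008).
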